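# Permanent self trapping in the two-dimensional Bose-Hubbard model at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons released into an empty square lattice from the ground state of a box trap, at fillings slightly below two. For the exact quantum dynamics in the limit of strong repulsion, we prove that the gas stays self-bound at all times. Its perimeter remains of order $\sqrt N$, its asymptotic radial expansion velocity is at most of order $N^{-1/4}$, and almost all bosons stay in the box for times $Jt\ll N$. The binding is due to Bose enhancement. The proof rests on a lower bound for the energy of a dilute hard-core gas in a domain of arbitrary shape.

---

Interacting particles released into an optical lattice need not fly apart. Strong repulsion binds them into doubly occupied sites, or doublons [1], and pure doublon clusters are held together by an attraction of order $J^2/U$ [2]. In one dimension, fermionic singly occupied sites (monomers) leave such clusters [3]. Bosonic monomers can stay inside, because they hop twice as fast among doublons as in the vacuum [4], and this confinement has been observed [5]. Slowly expanding cores have also been seen in experiments in two dimensions (2D) [6,7].

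Jreissaty, Carrasquilla, and Rigol [8] found that a 2D cloud with multiple occupancies separates into a slow and a fast part. They used the Gutzwiller approximation up to $Jt\simeq30$, and interpreted the result through the energies available to a single monomer at $U\to\infty$. They left open whether the exact radial expansion velocity from a trapped ground state is zero or nonzero. Later 2D studies treated hard-core bosons numerically [9] or used approximations beyond mean field [10,11]. Rigorous bounds on slow transport exist at large density and finite times [12]. To our knowledge, self-trapping of an extended 2D cloud with mobile monomers has not been proved. Here we prove it for the many-body dynamics at $U\to\infty$ and for all times. In the regime considered, the expansion velocity vanishes as $N\to\infty$.

We consider the Bose-Hubbard model on $\mathbb Z^2$, with $\hbar=1$,

$$
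H=-J\sum_{\langle i,j\rangle}(a_i^\dagger a_j+\text{H.c.})+\frac U2\sum_i n_i(n_i-1).\tag{1}
$$

For $U\to\infty$, states with at most two bosons per site evolve, up to a phase fixed by the doublon number, under

$$
H_\infty=-J\sum_{\langle i,j\rangle}\left(S^{01}_{ij}+2S^{12}_{ij}\right).\tag{2}
$$

Here $S^{ab}_{ij}$ exchanges the occupations of $i$ and $j$ if they are $a$ and $b$, in either order, and gives zero otherwise. The numbers $N_1$ of monomers and $N_2$ of doublons are conserved. The doublons are not frozen, since monomers displace them.

In a sea of doublons, the monomers are hard-core bosons $b_i$. In units of $2J$, and with a chemical potential $\mu$ measured from the bottom of their band, they are described by

$$
K=\sum_{\langle i,j\rangle}h_{ij}-\mu\sum_i b_i^\dagger b_i,\qquad h_{ij}=(b_i-b_j)^\dagger(b_i-b_j).\tag{3}
$$

Let $p=p(\mu)$ be the pressure of this gas, that is, minus the ground-state energy of $K$ per site in the thermodynamic limit. We introduce the conserved quantity

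$$
G=\frac{H_\infty}{2J}+(4-\mu)N_1+p\,(N_1+N_2).\tag{4}
$$

Let $\Sigma$ be the perimeter of the cloud, defined as the number of bonds between an occupied site and an empty one (a hole).

**Theorem 1.** *There is $\mu_0>0$ such that, for $0<\mu<\mu_0$ and any finite number of bosons,*

$$
G\ \ge\ \frac p8\,\Sigma .\tag{5}
$$

Thus holes separate from a liquid of doublons and monomers. The binding energy is of order $J$ and is supplied by the monomers. Unlike the binding of Ref. [2], it survives at $U=\infty$.

The trap is a square $\Lambda$ of side $\mathcal L$ with hard walls, which are removed at $t=0$. The initial state is a ground state in the trap, with definite $N$, at chemical potential $U+(8-2\mu)J$. At $U=\infty$, it minimizes $\langle G\rangle$ among states with one or two bosons on each site of $\Lambda$ and none outside. For a large box the filling $n$ stays below two, with $2-n$ of order $\mu|\ln\mu|$.

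Following Ref. [8], we monitor $R^2(t)=N^{-1}\sum_i r_i^2\langle n_i\rangle_t$ and the fraction $P(t)$ of bosons in $\Lambda$.

**Theorem 2.** *Let $0<\mu<\mu_0$. Under the evolution (2), for all $\mathcal L$ and all $t\ge0$,*

$$
\langle\Sigma\rangle_t\le C_\mu\sqrt N,\tag{6}
$$

$$
\sqrt{R^2(t)+\tfrac12}\le\sqrt{R^2(0)+\tfrac12}+C_\mu N^{-1/4}Jt,\tag{7}
$$

$$
1-P(t)\le C_\mu\sqrt{Jt/N},\tag{8}
$$

*where $C_\mu$ depends only on $\mu$. For the full model (1), started from its own trapped ground state, the same bounds hold whenever $U/J\ge C\mathcal L^6(1+Jt)$, with additive errors $O(1)$, $O(1)$, and $O(1/N)$, respectively.*

The proofs are given in the Supplementary Materials.

Equation (6) describes the separation into two clouds. A connected cluster of $s$ sites has perimeter at least $4\sqrt s$. Clusters of at most $s$ sites therefore contain, on average, at most $C_\mu\sqrt{sN}$ bosons. At any time, only $O(\sqrt N)$ bosons are free or in few-body complexes, and the bulk of the gas is in droplets of macroscopic size. A single-particle argument cannot give this conclusion, because collisions keep scattering monomers into states that can escape [8].

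Equation (7) concerns the radial expansion velocity $v_r=(d/dt)\sqrt{R^2(t)-R^2(0)}$. Its long-time average is at most $C_\mu JN^{-1/4}$. For these traps and fillings, the answer to the question of Ref. [8] is that the velocity is zero in the thermodynamic limit. Equation (8) shows that the cloud also stays in place for $Jt\ll N$, whereas a ballistic cloud leaves at $Jt\sim\sqrt N$.

Our proof gives a small $\mu_0$, which we have not evaluated. A weaker all-time statement holds in an explicit range of fillings. Let $B_{ab}$ count the bonds with occupations $a$ and $b$. Then

$$
-H_\infty/J\le B_{01}+2B_{12}\le4N_1+B_{12}.
$$

The equal superposition of all monomer positions in $\Lambda$ shows that the trapped ground state has $-\langle H_\infty\rangle/J\ge8N_1(n-1)(1-1/\mathcal L)$. At least $B_{12}/4$ monomers have a doublon neighbor. Their mean fraction is therefore at least $2n-3-2/\mathcal L$ at all times, which is positive for every $3/2<n<2$ in a large box.

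Product states indicate where full self-binding may begin. Let $x_0,x_1,x_2$ be the occupation probabilities of a site, and use the mean-field values $\mu=8x$ and $p=4x^2$, with $x=2-n$. Then $\langle G\rangle$ is at least the sum over sites of

$$
-4x_1x_2-2x_0x_1+(4-8x)x_1+4x^2(x_1+x_2).
$$

At fixed $x_1$ this is affine in $x_0$. It equals $4(x_1-x)^2$ for $x_0=0$ and $x_1(2x_1+2-8x+4x^2)$ for $x_2=0$. It is thus nonnegative throughout exactly when $n\ge1+1/\sqrt2\simeq1.71$. This threshold is only a mean-field estimate. It may explain why the core density in Ref. [8] rises above its initial value $1.6$ without reaching two.

The closest rigorous analogue of Theorem 1 is segregation in the Falicov-Kimball and asymmetric Hubbard models [13,14]. There the light particles are free fermions, and the energy in an arbitrary domain is bounded by the method of Li and Yau. Our monomers interact, and $p$ is not known exactly. An asymptotic formula for $p$ does not suffice, since its error would be proportional to $N$. We use the dilute-gas asymptotics only near the holes, and there we join the state to an exact bulk ground state.

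Theorem 2 does not cover harmonic traps, whose outer shells carry an extensive $\langle G\rangle$. It also does not cover $t\to\infty$ or $N\to\infty$ at fixed $U$, where we expect higher-order processes that create triple occupancies to matter.

In summary, Bose enhancement makes a strongly repulsive 2D lattice gas self-bound at fillings slightly below two. The resulting self-trapping is a property of the exact dynamics, is permanent at $U=\infty$, and gives a vanishing expansion velocity for large clouds.

---

# Supplementary Materials

## Reduction to hard-core bosons with forbidden sites

We work on a torus $\mathbb T$ whose side is a power of two, sent to infinity at fixed $\mu$. Let $E(Y)$ be the lowest energy of $K$, over all particle numbers, among states with no particle on $Y\subset\mathbb T$. Until the limit is taken, $p=-E(\emptyset)/|\mathbb T|$. We set

$$
g=\frac{4\pi}{|\ln\mu|},\qquad\rho=\frac{\mu}{2g},\qquad\xi=\mu^{-1/2},
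$$

so that $\rho\xi^2=1/(2g)$. The constants $c,C>0$ do not depend on $\mu$, $Y$, or $\mathbb T$. The symbols $o(1)$ and $\varepsilon$ denote quantities that vanish uniformly as $\mu\to0$. Distances are taken in the maximum norm unless stated otherwise.

Let $M$ be the set of sites whose two coordinates are both $0$ or $1$ modulo 4. It is an array of $2\times2$ plaquettes. For $Y\subset M$, let $A(Y)$ be $4|Y|$ plus the number of bonds within $M$ that have exactly one end in $Y$.

**Proposition.** *For small $\mu$ and every $Y\subset M$,*

$$
E(Y)\ge-p|\mathbb T|+pA(Y).\tag{S1}
$$

We first deduce Theorem 1. It suffices to consider a normalized state $\Psi$ of finite support. We may take $\Psi\ge0$, because the off-diagonal elements of $G$ are nonpositive.

Let $\nu_Y(X)$ be the probability that the monomers occupy $X$ and the holes in $M$ occupy $Y$. The vector $\sqrt{\nu_Y}$ has no particle on $Y$. Summing over labels under a square root is familiar from the theory of bosons with spin [15].

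All exchanges $S^{12}_{ij}$ preserve $Y$, and so does $S^{01}_{ij}$ when $i,j\notin M$. The Cauchy-Schwarz inequality therefore gives

$$
\sum_Y\langle\sqrt{\nu_Y}|K|\sqrt{\nu_Y}\rangle\le(4-\mu)\langle N_1\rangle-\sum_{\langle i,j\rangle}\langle S^{12}_{ij}\rangle-\sum_{\langle i,j\rangle:\ i,j\notin M}\langle S^{01}_{ij}\rangle .
$$

Apply (S1) on the left, and average over the 16 translates of $M$. A site lies in $M$ with probability $1/4$. A bond lies within $M$ with probability $1/8$ and avoids $M$ with probability $5/8$. Hence

$$
(4-\mu)\langle N_1\rangle-\sum\langle S^{12}_{ij}\rangle-\tfrac58\sum\langle S^{01}_{ij}\rangle\ge-p\langle N_1+N_2\rangle+\tfrac p8\langle\Sigma\rangle .
$$

Since $\langle S^{01}_{ij}\rangle\ge0$, we may replace $5/8$ by $1/2$, which gives (5). The next five subsections prove the Proposition.

## Energy of the dilute gas

For a square $Q$, let $N_Q$ be its particle number and $T_Q$ the sum of $h_{ij}$ over its internal bonds. Divide $\mathbb T$ into *cells* of side $\ell$, a power of two with $g^{-1/4}\le\rho\ell^2<4g^{-1/4}$. Then $\ell/\xi\to0$. For a cell, put $y_Q=N_Q/(\rho\ell^2)$.

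The following is a lattice version of the result of Lieb and Yngvason [16]. Three-dimensional lattices are treated in Ref. [17].

**Lemma 1.** *One has $p=(1+o(1))g\rho^2=(\frac12+o(1))\mu\rho$. For every cell,*

$$
T_Q-\mu N_Q+p|Q|\ge p|Q|\left[c(y_Q-1)^2-\varepsilon\right].\tag{S2}
$$

*Proof.* Take $n\ge2$ particles in a square $Q$ whose side $a\ge2$ is a power of two. In first quantization, $T_Q$ is the form of the Neumann Laplacian on $Q^n$, restricted to functions $\psi$ that vanish when two coordinates coincide.

Use the uniform probability measure, and let $\phi_k,\lambda_k$ be the real one-particle eigenfunctions and their eigenvalues. Then

$$
\lambda_1\ge c/a^2,\qquad\Gamma\equiv\sum_{k\ne0}\lambda_k^{-1}=\frac{a^2\ln a}{2\pi}+O(a^2).
$$

Let $F$ be the average over particle pairs $(x,x')$ of $a^2\delta_{xx'}-1=\sum_{k\ne0}\phi_k(x)\phi_k(x')$. The hard core gives $\langle F,\psi\rangle=-\langle1,\psi\rangle$. The products $\phi_k(x)\phi_k(x')$ are orthonormal eigenfunctions with eigenvalues $2\lambda_k$, so $\langle F,(-\Delta)^{-1}F\rangle=\Gamma/[n(n-1)]$. For normalized $\psi$,

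$$
1\le|\langle1,\psi\rangle|^2+\frac{\langle T_Q\rangle}{\lambda_1}\le\left[\frac{\Gamma}{n(n-1)}+\frac1{\lambda_1}\right]\langle T_Q\rangle .\tag{S3}
$$

Applying the case $n=2$ to disjoint pairs gives $T_Q\ge c(n-1)/(a^2\ln a)$ for every $n$. Now divide $Q$ into between $n/8$ and $n/2$ equal squares, and apply this bound in each. We obtain

$$
T_Q\ge\frac{c\,n(n-1)}{a^2\ln a}.\tag{S4}
$$

For a cell, $2\pi/\ln\ell=(1+o(1))g$. Use (S3) when $y_Q$ is below a large constant, and (S4) otherwise. In the first case, $T_Q-\mu N_Q\ge g\rho^2|Q|\,[y_Q^2-2y_Q-o(1)]$. In the second, it is at least $cg\rho^2|Q|y_Q^2$. In both cases,

$$
T_Q-\mu N_Q\ge g\rho^2|Q|\left[c(y_Q-1)^2-1-o(1)\right].
$$

Summing over cells gives $p\le(1+o(1))g\rho^2$.

For the opposite bound we use a Jastrow-type state, as in Refs. [16,18]. With $|x|$ the Euclidean norm, define

$$
f_r(x)=\min\left\{1,\frac{\ln(1+|x|)}{\ln r}\right\},\qquad\sum|\nabla f_r|^2=\frac{2\pi+o(1)}{\ln r}\quad(r\to\infty).\tag{S5}
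$$

Put $n=\lfloor\rho a^2\rfloor=O(g^{-3})$ particles in a square of side $a=\lceil\xi/g\rceil$. Let $\phi$ be normalized, zero on the boundary, and constant outside a rim of width $\xi/\sqrt g$ in which it is linear. Then $\phi^2\le(1+o(1))/a^2$ and $\sum|\nabla\phi|^2=o(\mu)$.

Take the state $\prod_k\phi(x_k)\min_{k<l}f_r(x_k-x_l)$ with $r=g^4\xi$. Its squared norm is $1-O(n^2r^2/a^2)=1-o(1)$. The squared gradient of a minimum is at most the sum of the squared gradients, so the kinetic energy is at most $(1+o(1))gn^2/a^2$. Tiling $\mathbb T$ with such squares gives $p\ge(1-o(1))g\rho^2$, and (S2) follows. ∎

## Density bounds

For a normalized ground state $\psi\ge0$ belonging to $E(Y)$, write $\rho_i=\|b_i\psi\|^2$ and $\rho_{ik}=\|b_ib_k\psi\|^2$.

**Lemma 2.** *For every $Y\subset\mathbb T$, one has $\rho_i\le C\rho$ and $\rho_{ik}\le C\rho^2$. Moreover, $\langle T_Q\rangle\le C\rho$ for every square $Q$ of side at most $4\xi$.*

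*Proof.* We use inequalities of the Hoffmann-Ostenhof type [19]. The state $b_i\psi$ also avoids $Y$, so

$$
0\le\langle b_i^\dagger[K,b_i]\rangle=\sum_{j\sim i}\langle b_i^\dagger b_j\rangle-(4-\mu)\rho_i .
$$

Equivalently,

$$
\sum_{j\sim i}\langle h_{ij}\rangle\le(\Delta\rho)_i+2\mu\rho_i.\tag{S6}
$$

In particular, $-(\Delta\rho)_i\le2\mu\rho_i$. The same argument for $b_ib_k\psi$, followed by the Cauchy-Schwarz inequality, gives $-(\Delta_i+\Delta_k)\rho_{ik}\le4\mu\rho_{ik}$. Both functions are therefore bounded by $e^4$ times their heat-kernel averages at time $\xi^2$.

Let $\mathcal N^2$ be the largest value of $\langle N_Q^2\rangle$ among squares whose side is the power of two in $(\xi/2,\xi]$. The heat-kernel bound gives $\rho_i\le C\mathcal N/\xi^2$ and $\rho_{ik}\le C\mathcal N^2/\xi^4$.

Summing (S6) against a cutoff that is smooth on the scale $\xi$ gives $\langle T_Q\rangle\le C\mathcal N/\xi^2$ for all squares of side at most $4\xi$. By (S4), $g(\mathcal N^2-\mathcal N)\le C\mathcal N$. Hence $\mathcal N\le C/g=2C\rho\xi^2$. ∎

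## Inserting particles

We represent a nonnegative state as $\sqrt\nu$, where $\nu$ is a probability law on configurations. Put $q_i(X)=\nu(X\cup\{i\})$ for $i\notin X$, and zero otherwise. This is the unnormalized law of the other particles when one sits at $i$. Since $b_i\sqrt\nu=\sqrt{q_i}$,

$$
\langle h_{ij}\rangle=d^2(q_i,q_j),\qquad d(q,q')\equiv\|\sqrt q-\sqrt{q'}\|_2 .
$$

The squared Hellinger distance $d^2$ is jointly convex. It does not increase when the same random map is applied to both arguments.

Consider a random configuration of *old* and *new* particles, in which no two old particles share a site. Each new particle has *rivals*. We need two cases:

- (I) Its rivals are all other particles.
- (II) Its rivals are the old particles, and no two new particles share a site.

Let $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$, with $\theta_i\in[0,\pi/2]$. Suppose that the unnormalized law of the others, summed over the old particles at $i$, is $c_i^2\alpha_i$. For the new particles at $i$, suppose it is $s_i^2\beta_i$. We assume that, under $\alpha_i$ and $\beta_i$:

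- Old particles occur only where $c\ne0$, and new ones only where $s\ne0$.
- The occupation of any site has integral at most $C\rho^2$.

Set $r_0=\sqrt\xi$. Keep each new particle, at position $x$, independently with probability $\sin^2\vartheta_x$, where

$$
\vartheta_x=\frac\pi2\min_{\text{rivals }x'}f_{r_0}(x-x'),
$$

and $\vartheta_x=\pi/2$ if there are no rivals. After the labels are forgotten, this yields a hard-core configuration. Call its law $\nu'$.

Let $Z$ be the set of sites where $s\ne0$. In case (II), include only those within $r_0+2$ of a site where $c\ne0$.

**Lemma 3.** *In the state $\sqrt{\nu'}$,*

$$
\begin{aligned}
\langle h_{ij}\rangle\le{}&\gamma_{ij}\left[c_j^2d^2(\alpha_i,\alpha_j)+s_j^2d^2(\beta_i,\beta_j)\right]\\
&+2(\theta_i-\theta_j)^2\left[d^2(\alpha_i,\beta_i)+C\rho^2\xi\right]+e_{ij},
\end{aligned}\tag{S7}
$$

*where $\sum e_{ij}\le Cp|Z|$. Here $\gamma_{ij}=1$ if $i,j\notin Z$, and $\gamma_{ij}=4$ otherwise.*

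*Proof.* Given the other particles, let $\kappa_i$ be the law of their keep-or-delete decisions when an old particle is at $i$. Let $\kappa_i'$ be the same law when a new particle is at $i$. Define

$$
u_i=\sqrt{\alpha_i\kappa_i},\qquad v_i=\sin\vartheta_i\sqrt{\beta_i\kappa_i'} .
$$

The measure $q_i'$ belonging to $\nu'$ is the image of $c_i^2u_i^2+s_i^2v_i^2$ under a map that does not depend on $i$.

Pointwise, the $\theta$ derivative of $(u^2\cos^2\theta+v^2\sin^2\theta)^{1/2}$ is at most $|u-v|$ in modulus. Therefore

$$
d(q_i',q_j')\le\left[c_j^2\|u_i-u_j\|^2+s_j^2\|v_i-v_j\|^2\right]^{1/2}+|\theta_i-\theta_j|\,\|u_i-v_i\|.\tag{S8}
$$

Expanding the square gives

$$
\|u_i-u_j\|^2=d^2(\alpha_i,\alpha_j)+\sum\sqrt{\alpha_i\alpha_j}\,d^2(\kappa_i,\kappa_j).
$$

Because the decisions are independent,

$$
d^2(\kappa_i,\kappa_j)\le C\sum_{\text{new }x}|f_{r_0}(x-i)-f_{r_0}(x-j)|^2 .
$$

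When $c_j\ne0$, only $x\in Z$ contribute. By (S5), these terms add up to at most $Cg\rho^2|Z|$ over all bonds.

The same estimate applies to $\sqrt{\beta_i\kappa_i'}$ in case (I). In case (II), $\kappa_i'$ does not depend on $i$. The variation of $\sin\vartheta_i$ costs a factor of 2 and at most $Cg\rho^2$ per bond. It matters only when $j\in Z$.

If no other particle is within $r_0$ of $i$, then $\kappa_i=\kappa_i'$ and $\sin\vartheta_i=1$. Thus $\|u_i-v_i\|^2\le d^2(\alpha_i,\beta_i)+C\rho^2r_0^2$. Finally, $\theta_i=\theta_j$ when $i,j\notin Z$. Squaring (S8) proves the lemma. ∎

## Density near a forbidden site

From now on, $Y\subset M$ minimizes $E(Y)-pA(Y)$. It suffices to prove (S1) for this set, which we may assume to be nonempty. Let $\psi=\sqrt\nu$ be a corresponding ground state.

As in free-boundary problems [20], optimality forces regularity. We obtain it with Widman's hole-filling method [21].

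**Lemma 4.** *There is a constant $\eta>0$ such that $\rho_i\le C\rho\,[\operatorname{dist}(i,Y)/\xi]^{2\eta}$.*

*Proof.* Let $B_r$ be the square of radius $r$ about an arbitrary site, and put $\mathcal E(r)=\langle T_{B_r}\rangle$. Let $\delta\le1/4$ and $r\in[1/\delta,\xi]$ be powers of two. Choose $\theta=\pi/2$ on $B_{r/2}$ and $\theta=0$ outside $B_{r-1}$, with $|\nabla\theta|\le C/r$.

Sample from $\nu$, and lift the particle at $k$ with probability $s_k^2$, independently for each particle. Put each lifted particle back, as a new one, at an independent site $i$ chosen with probability $s_i^2/\sum_ks_k^2$.

This is case (I). The measures $\alpha_i$ and $\beta_i$ are the images, under the same random map, of

$$
q_i\qquad\text{and}\qquad\bar q=\frac{\sum_ks_k^2q_k}{\sum_ks_k^2}.
$$

Lemma 2 supplies the required density bound. Note that $\beta_i$ does not depend on $i$.

The resulting state avoids $Y\setminus B_r$. By the optimality of $Y$, its energy is at least $E(Y)-Cpr^2$. Deleting particles raises the chemical potential term by at most $C\mu\rho r^2$. The quantities $pr^2$, $\mu\rho r^2$, and $\rho^2\xi$ are all at most $C\rho(r/\xi)^{1/2}$. Lemma 3 and convexity now give

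$$
\mathcal E(r)\le4[\mathcal E(r)-\mathcal E(r/2)]+\frac C{r^4}\sum_{i\in B_r\setminus B_{r/2-1}}\ \sum_{k\in B_r}d^2(q_i,q_k)+C\rho(r/\xi)^{1/2}.
$$

For $k\notin B_{\delta r}$, use the Poincaré inequality on the annulus $B_r\setminus B_{\delta r}$, whose constant is uniform in $\delta$. These terms contribute at most $C[\mathcal E(r)-\mathcal E(\delta r)]$.

For $k\in B_{\delta r}$, join $k$ to $i$ by a horizontal segment followed by a vertical one. Each path has length at most $4r$, and each bond is used by at most $C\delta r^3$ paths. These terms contribute at most $C\delta\,\mathcal E(r)$.

Thus, with $C_1$ independent of $\delta$,

$$
\mathcal E(\delta r)\le C_1[\mathcal E(r)-\mathcal E(\delta r)]+C_1\delta\,\mathcal E(r)+C\rho(r/\xi)^{1/2}.
$$

Fix $\delta\le1/(2C_1)$. Then

$$
\mathcal E(\delta r)\le\frac{C_1+1/2}{C_1+1}\,\mathcal E(r)+C\rho(r/\xi)^{1/2}.
$$

We iterate from $r\simeq\xi$, where Lemma 2 applies. This yields $\mathcal E(r)\le C\rho(r/\xi)^{2\eta}$ for $1\le r\le\xi$ and every center.

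By the Poincaré inequality, the averages of the vectors $\sqrt{q_i}$ over $B_r$ and $B_{2r}$ differ by at most $C\sqrt{\mathcal E(2r)}$. Summing over scales, as in Morrey's lemma, gives

$$
d(q_i,q_k)\le C\sqrt\rho\,(|i-k|/\xi)^\eta .
$$

Since $q_k=0$ for $k\in Y$, the lemma follows. ∎

## Filling in the forbidden region

Divide $\mathbb T$ into *blocks* of side $L$, a power of two with $c\xi\le L\le\xi$. By Lemma 4, we can choose $L$ so that $\rho_i\le\rho/16$ within distance $2L$ of $Y$. All grids used below are nested.

Let $\mathcal D$ be the union of the blocks that meet $Y$. Define

$$
z(i)=\operatorname{dist}(i,\mathcal D),\qquad\Omega_m=\{0<z\le mL\},\qquad S=|\Omega_1| .
$$

Every block of $\Omega_m$ is within $m-1$ blocks of one in $\Omega_1$, so $|\Omega_m|\le4m^2S$.

*Excess energy.* For a cell $Q$, put

$$
X_Q=\langle T_Q-\mu N_Q\rangle+p|Q|-pA(Y\cap Q),\qquad D_Q=\langle(y_Q-1)^2\rangle .
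$$

We claim that $X_Q\ge0$ for $Q\subset\mathcal D$. Let $\sigma$ be the fraction of $M\cap Q$ that belongs to $Y$. Each site of $M$ has two bonds within $M$, so $A(Y\cap Q)\le|Q|(1+\sigma)/2$.

- If $\sigma\le1/2$, the claim follows from $\mu\langle N_Q\rangle\le\mu\rho|Q|/16\le p|Q|/4$.
- If $\sigma>1/2$, then $b_i\psi$ vanishes on at least one eighth of $Q$. The Poincaré inequality gives $\langle T_Q\rangle\ge c\langle N_Q\rangle/\ell^2\ge\mu\langle N_Q\rangle$, and the claim follows again.

This proves (S1) if $\mathcal D=\mathbb T$, so assume $S>0$.

Outside $\mathcal D$, (S2) gives $X_Q\ge p|Q|(cD_Q-\varepsilon)$. We have $D_Q\ge1/2$ in $\Omega_1$, and $D_Q\le C$ everywhere by Lemma 2. Hence

$$
\tau(m)\equiv\frac1S\sum_{Q\subset\Omega_m}|Q|D_Q\qquad\text{satisfies}\qquad\tfrac12\le\tau(m)\le Cm^2 .\tag{S9}
$$

*Joining to the bulk state.* Let $\nu^0$ be the average over translations of a ground-state law for $Y=\emptyset$. By convexity, $\sqrt{\nu^0}$ is again a ground state. Lemma 2 applies to it, and summing (S2) shows that it has $D_Q\le C\varepsilon$.

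Choose an integer $z_0\in[5mL/4,7mL/4]$ and a power of two $w\in[\ell,mL/50]$. Let $\mathcal O$ be the union of the grid squares of side $w$ contained in $\{z>z_0\}$, and let $\mathcal I$ be its complement. Then $\mathcal D\cup\Omega_m\subset\mathcal I\subset\mathcal D\cup\Omega_{2m}$. Put

$$
\theta_i=\frac\pi2\min\left\{1,\frac{\operatorname{dist}(i,\mathcal O)}w\right\},\qquad\mathcal C=\{|z-z_0|\le10w\}\subset\Omega_{2m}\setminus\Omega_m .
$$

Sample old particles from $\nu$, keeping each with probability $c_i^2$. Independently sample new particles from $\nu^0$, keeping each with probability $s_i^2$. This is case (II). The measures $\alpha_i$ and $\beta_i$ are the images of $q_i\otimes\nu^0$ and $\nu\otimes q_i^0$ under this thinning. Let $\omega$ be the image of $\nu\otimes\nu^0$.

We need to bound $d(\alpha_i,\beta_i)$ where $\theta$ varies. Within distance $5w+1$ of such a site there are two grid squares of side $w$: a square $Q^+\subset\mathcal O$, on which $s=0$, and a square $Q^-$, on which $c=0$. The latter is reached by moving $4w+1$ steps toward $\mathcal D$.

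Let $\bar q$ be the average of $q_k$ over $Q^-$. Thinning erases every old particle in $Q^-$. Consequently, $\bar q$ and $(N_{Q^-}/w^2)\,\nu$ have the same image. Using $(\sqrt y-1)^2\le(y-1)^2$ and convexity, we find

$$
d^2(\alpha_i,\rho\,\omega)\le2d^2(q_i,\bar q)+\frac{2\rho}{w^2}\sum_{Q\subset Q^-}|Q|D_Q .
$$

By the Poincaré inequality, the sum of $d^2(q_i,\bar q)$ over a square of side $w$ is at most $Cw^2$ times the nearby kinetic energy. The same argument with $Q^+$ and $\nu^0$ bounds $d^2(\beta_i,\rho\,\omega)$. The triangle inequality then bounds $d(\alpha_i,\beta_i)$.

Now apply Lemma 3. Away from $\mathcal C$, it bounds each bond energy, with coefficient one, by that of $\psi$ in $\mathcal O$ and by that of $\sqrt{\nu^0}$ in $\mathcal I$. By translation invariance, the terms of $K$ within $\mathcal I$ have expectation at most $-p|\mathcal I|$ in $\sqrt{\nu^0}$. The kinetic energy of that state is at most $Cp$ per site. Particles lost in $\mathcal C$ also cost at most $C\mu\rho\le C'p$ per site, and $\rho^2\xi/w^2\le Cp$.

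Writing $K_{\mathcal O}$ for the terms of $K$ within $\mathcal O$, we obtain

$$
-p|\mathbb T|\le\langle\sqrt{\nu'}|K|\sqrt{\nu'}\rangle\le\langle K_{\mathcal O}\rangle_\psi-p|\mathcal I|+\mathcal R,
$$

$$
\mathcal R\le C\sum_{Q\subset\mathcal C}\left\{k_Q+|Q|\left[p+\frac\rho{w^2}(D_Q+\varepsilon)\right]\right\},
$$

where $k_Q$ is the kinetic energy of $\psi$ on the bonds touching $Q$.

Since $h_{ij}\ge0$, we also have $E(Y)\ge\langle K_{\mathcal O}\rangle_\psi+\sum_{Q\subset\mathcal I}\langle T_Q-\mu N_Q\rangle$. It follows that

$$
E(Y)-pA(Y)+p|\mathbb T|\ge\sum_{Q\subset\mathcal I}X_Q-\mathcal R .
$$

*Choice of the cut.* Average over $z_0$. A given cell lies in $\mathcal C$ with probability at most $Cw/(mL)$. Furthermore, $\rho\le CpL^2$, and Lemma 2 gives $\sum_{Q\subset\Omega_{2m}}k_Q\le Cpm^2S$. With $u=mw/L$, we arrive at

$$
\frac{E(Y)-pA(Y)+p|\mathbb T|}{pS}\ge c\,\tau(m)-C\varepsilon m^2-Cu-C\,\frac{\tau(2m)-\tau(m)+\varepsilon m^2}{u}.\tag{S10}
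$$

Choose $w$ so that $c_1\tau(m)/2\le u\le c_1\tau(m)$, where $c_1$ is a small constant. Then $Cu\le c\tau(m)/4$, and (S9) ensures $w\le mL/50$. For $m$ up to any fixed $m_0$, taking $\mu$ small ensures $w\ge\ell$ and makes the $\varepsilon$ terms smaller than $c\tau(m)/4$.

If (S1) were false, (S10) would imply

$$
\tau(2m)\ge\tau(m)+c_2\,\tau(m)^2,\qquad m=1,2,4,\dots,m_0,
$$

with $c_2$ independent of $m_0$. Since $\tau(1)\ge1/2$, we would have $c_2\tau\ge7$ after a bounded number of doublings. From then on, $\tau$ would grow at least eightfold per doubling. For a sufficiently large constant $m_0$, this contradicts $\tau(m)\le Cm^2$. The Proposition and Theorem 1 follow. ∎

## Radial expansion velocity and fraction of trapped particles

*Perimeter.* On states with one or two bosons per site of $\Lambda$ and none outside, $\langle G\rangle=\langle K\rangle+p|\Lambda|$. As a trial law for the monomers, take the restriction of $\nu^0$ to $\Lambda$. Internal bond energies do not increase, and each boundary bond costs at most $C\rho$. The initial state therefore has

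$$
\langle G\rangle\le C\rho\,\mathcal L .\tag{S11}
$$

Since $G$ is conserved and $\mathcal L^2\le N\le2\mathcal L^2$, Theorem 1 gives (6).

The bound (S11) also gives $\mu N_1\ge p\mathcal L^2-C\rho\mathcal L$, while Lemma 2 gives $N_1\le C\rho\mathcal L^2$. Thus $2-n$ is of order $\rho$ in a large box, as stated in the main text.

*Velocity.* We use a variant of Bloch's argument against ground-state currents [22]. Write $H_\infty=-\sum(W_{ij}+W_{ij}^\dagger)$, where $W_{ij}$ is the part of $Ja_j^\dagger a_i$ retained in (2). Put $\zeta_{ij}=\langle W_{ij}\rangle_t$.

Applying $G\ge0$ to the modulus of the wave function gives

$$
\sum_{\langle i,j\rangle}\left(|\zeta_{ij}|-\operatorname{Re}\zeta_{ij}\right)\le J\langle G\rangle .
$$

The current on a bond has magnitude $2|\operatorname{Im}\zeta_{ij}|$. We also have

$$
(\operatorname{Im}\zeta)^2\le2|\zeta|\,(|\zeta|-\operatorname{Re}\zeta),\qquad2|\zeta_{ij}|\le J\langle n_i+n_j\rangle,\qquad\sum_{j\sim i}(r_j^2-r_i^2)^2=8r_i^2+4 .
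$$

The Cauchy-Schwarz inequality then gives

$$
\left|\frac{d(NR^2)}{dt}\right|\le2\sum_{\langle i,j\rangle}|r_j^2-r_i^2|\,|\operatorname{Im}\zeta_{ij}|\le2J\sqrt{N(8R^2+4)\langle G\rangle}.
$$

Hence $\sqrt{R^2+1/2}$ changes at a rate of at most $J\sqrt{8\langle G\rangle/N}$. Together with (S11), this proves (7).

*Trapped fraction.* Let $\Phi(t)$ be the expected sum of $\operatorname{dist}(i,\Lambda)$ over occupied sites. Only $S^{01}$ changes the occupied set, so $|d\Phi/dt|\le J\langle\Sigma\rangle_t$. Therefore $\Phi\le C_\mu\mathcal LJt$.

For any $w>0$, the mean number of occupied sites outside $\Lambda$ is at most $4w(\mathcal L+w)+\Phi/w$. For $0<\Phi\le\mathcal L^3$, the choice $w=\sqrt{\Phi/\mathcal L}$ bounds this by $9\sqrt{\Phi\mathcal L}$. Each site holds at most two bosons, so (8) follows. For larger $\Phi$, (8) is trivial.

## Finite interaction strength

Let $H_J$ be the hopping term of (1). Its norm is at most $4JN$.

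In the trap, the grand-canonical Hamiltonian equals, up to a constant,

$$
UV+H_J-(8-2\mu)JN,\qquad V=\tfrac12\sum_{i\in\Lambda}(n_i-1)(n_i-2).
$$

The operator $V$ has nonnegative integer eigenvalues, and $V\ge N-2\mathcal L^2$. For $U\ge CJ\mathcal L^2$, the ground state $\Psi$ therefore has $N\le2\mathcal L^2$. Its eigenvalue equation gives $\|V\Psi\|\le CJ\mathcal L^2/U$.

Compressed to $V=0$, the remaining terms equal $2JG$ plus a constant. Hence $\Psi$ is within $O(J\mathcal L^2/U)$ of a normalized state with $V=0$ whose $\langle G\rangle$ exceeds the minimum by $O(J\mathcal L^4/U)$. The preceding subsection applies to that state.

Next let $D=\frac12\sum_in_i(n_i-1)$. In the interaction picture with respect to $UD$, the hopping has period $2\pi/U$. Its time average $\bar H_J$ only exchanges occupations that differ by one, and coincides with $H_\infty$ when all $n_i\le2$. One integration by parts in Duhamel's formula gives

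$$
\left\|e^{iUDt}e^{-iHt}-e^{-i\bar H_Jt}\right\|\le C\,\frac{JN}U\,(1+JNt).
$$

Under the condition in Theorem 2, the two evolved states differ by $O(1/N)$, apart from the factor $e^{iUDt}$. That factor commutes with all three observables. Since $0\le\Sigma\le4N$ and $0\le P\le1$, this proves the claims for (6) and (8).

For (7), let $x$ be one coordinate of one boson. Its first and second commutators with $H$ or $\bar H_J$ have norm at most $2J$. Both evolutions therefore satisfy $\|x^2\Psi(t)\|\le C(\mathcal L+Jt)^2$. The two values of $R^2$ then differ by at most $C(\mathcal L+Jt)^2/N$. This adds $O(1+Jt/\sqrt N)$ to (7), and the part proportional to $t$ is absorbed into $C_\mu$. ∎
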